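\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\Ker}{Ker}
\numberwithin{equation}{section}

\title[A short proof of Ito's bi-orderability obstruction]{A short proof of the Alexander polynomial obstruction to bi-orderability for rationally homologically fibered knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary~57K10, Secondary~57M05, 20F60, 06F15}
\keywords{bi-orderable group, Alexander polynomial, Seifert surface}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Ito's theorem that a non-trivial rationally homologically fibered knot with bi-orderable group has an Alexander polynomial with a positive real root. The ordering determines a real cohomology class on the complement of a Seifert surface, and this class is a null vector of the Alexander matrix at a positive value of the variable. The version of the theorem for HNN extensions follows in the same way.
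\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{bi-orderable} if it carries a \emph{bi-ordering}, that is, a total ordering for which $x\leq y$ implies $gxh\leq gyh$ for all $g,h$. In a bi-ordered group inequalities can be multiplied, and conjugate elements lie on the same side of $1$.

For several classes of knots, a bi-ordering of the knot group is known to force a positive real root of the Alexander polynomial $\Delta_{\K}(t)$. This is due to Clay and Rolfsen \cite{cr} for non-trivial fibered knots, and to Chiswell, Glass and Wilson \cite{cgw} for knot groups with two generators and a single relator of a special form. Ito \cite{ito} extended the first result to the following class, which also contains all alternating knots in $S^3$ \cite{cro,mu}. The purpose of this note is to give a simpler proof of his theorem.

As in \cite{ito}, knots are understood to bound Seifert surfaces, so that the genus $g(\K)$ is defined. The degree of a Laurent polynomial is the difference between its highest and lowest exponents.

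\begin{definition}[\cite{gs}]
We call a knot $\K$ in a rational homology 3-sphere \emph{rationally homologically fibered} when $\Delta_{\K}(t)$ has degree $2g(\K)$.
\end{definition}

\begin{theorem}[Ito \cite{ito}]
\label{theorem:main}
Suppose that $M$ is a rational homology 3-sphere and that $\K\subset M$ is a rationally homologically fibered knot whose group $G=\pi_1(M\setminus\K)$ is not infinite cyclic. If $G$ is bi-orderable, then $\Delta_{\K}(\lambda)=0$ for some real number $\lambda>0$.
\end{theorem}

The case $G\cong\Z$, that of the trivial knot in $S^3$, is tacitly excluded in \cite{ito}. It has to be excluded, since then $G$ is bi-orderable and $\Delta_{\K}(t)=1$.

\begin{example}
A genus one knot in $S^3$ has $\Delta_{\K}(t)=ct^2+(1-2c)t+c$ for some integer $c$. If $c>0$, the knot is rationally homologically fibered and the discriminant $1-4c$ is negative, so the group is not bi-orderable. The trefoil ($c=1$) and the non-fibered knot $5_2$ ($c=2$) are familiar instances.
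\end{example}

Ito's proof uses a theorem of Dubickas \cite{dub} to find a multiple of $\Delta_{\K}(t)$ with non-negative coefficients. It turns this multiple into relations in a large compact piece of the infinite cyclic cover, and contradicts them in the quotient of the group of that piece by a convex subgroup. We need none of these steps. Instead we approximate the ordering by a real-valued homomorphism on the group of the Seifert surface complement. The two push-offs of a loop on the surface are conjugate in $G$, so the homomorphism cannot give them opposite signs. Its restrictions to the two sides of the surface are therefore proportional, and their ratio is the required root.

The two lemmas we use are classical, and we prove both in full. Lemma~\ref{lemma:holder} is a form of H\"older's theorem \cite{ho}, with the usual proof by limits (see for instance \cite{dnr}). Lemma~\ref{lemma:sign} is a variant of Hion's lemma \cite[Theorem 1.5.1]{mr}. H\"older's theorem was applied to this problem in \cite{cr}, together with Brouwer's fixed point theorem. The argument closest to ours is the proof of \cite[Theorem A]{cgw}, which uses the relator to construct an Archimedean subquotient invariant under conjugation, and then obtains the root from Hion's lemma. Our simplification is that no invariant subgroup or quotient has to be found: it is enough to compare the two sides of one surface.

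\section{Proof of the theorem}

We first recall the standard determinant formula for $\Delta_{\K}(t)$ (cf.\ \cite[Chapter 6]{li} and \cite{gs}). Let $X$ be the exterior of $\K$ and $\Sigma\subset X$ a Seifert surface of genus $g=g(\K)$. Cutting $X$ along $\Sigma$ gives a compact manifold $Y$ and two inclusions $\iota^{\pm}\colon\Sigma\to Y$. By Alexander duality in $M$, the manifold $Y$ is connected and $\dim H_1(Y;\Q)=2g$. Fix bases of $H_1(\Sigma;\Z)\cong\Z^{2g}$ and $H_1(Y;\Q)$, and let $S_{\pm}$ be the $2g\times 2g$ matrices of $\iota^{\pm}_*$.

Put $\Lambda=\Q[t,t^{-1}]$. By definition, $\Delta_{\K}(t)$ is the order of the $\Lambda$-module $H_1(\widetilde X;\Q)$, where $\widetilde X$ is the infinite cyclic cover of $X$. This cover consists of copies of $Y$ glued along copies of $\Sigma$, and its Mayer--Vietoris sequence reads
\[
\Lambda^{2g}\xrightarrow{\ tS_+-S_-\ }\Lambda^{2g}\longrightarrow H_1(\widetilde X;\Q)\longrightarrow\Lambda\xrightarrow{\ t-1\ }\Lambda .
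\]
The last map is injective, so up to a unit of $\Lambda$ we have
\begin{equation}
\label{eqn:det}
\Delta_{\K}(t)=\det(tS_+-S_-).
\end{equation}
The right side is a polynomial of degree at most $2g$, in which $t^{2g}$ has coefficient $\det S_+$ and the constant term is $\det S_-$. Hence \emph{$S_+$ and $S_-$ are invertible when $\K$ is rationally homologically fibered.}

\begin{lemma}
\label{lemma:holder}
Every non-trivial finitely generated bi-ordered group $H$ has a non-zero homomorphism $f\colon H\to\R$ such that $f(x)>0$ implies $x>1$, and $f(x)<0$ implies $x<1$.
\end{lemma}

\begin{proof}
Let $u>1$ be the largest member of a finite generating set closed under inversion. A product of $k$ generators lies between $u^{-k}$ and $u^k$, so each $x\in H$ determines an integer $m(x)$ with $u^{m(x)}\leq x<u^{m(x)+1}$. The function $m$ is non-decreasing, and multiplying inequalities gives
\begin{equation}
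\label{eqn:floor}
0\leq m(xy)-m(x)-m(y)\leq 1.
\end{equation}
In particular, doubling $n$ changes $m(x^n)/n$ by at most $1/(2n)$. Thus the limit
\[
f(x)=\lim \frac{m(x^n)}{n}\qquad (n=1,2,4,8,\dots)
\]
exists. Clearly $f(u)=1$, while $f(x)\leq 0$ for $x\leq 1$ and $f(x)\geq 0$ for $x\geq 1$.

If $xy\leq yx$, then replacing a subword $xy$ by $yx$ never decreases a word, so $x^ny^n\leq (xy)^n\leq y^nx^n$. If $xy\geq yx$, the reverse inequalities hold. In both cases (\ref{eqn:floor}) shows that $m((xy)^n)$ differs from $m(x^n)+m(y^n)$ by at most $1$. Hence $f(xy)=f(x)+f(y)$.
\end{proof}

\begin{lemma}
\label{lemma:sign}
Let $A$ be a group and $\alpha,\beta\colon A\to\R$ non-zero homomorphisms. If no $a\in A$ satisfies $\alpha(a)>0>\beta(a)$, then $\beta=\lambda\alpha$ for some $\lambda>0$.
\end{lemma}

\begin{proof}
View $\alpha$ and $\beta$ as linear forms on $H_1(A;\R)$. If the conclusion fails, they are either linearly independent or negative multiples of each other. Either way, some $v=\sum_{i=1}^k r_i[a_i]$, with $r_i\in\R$ and $a_i\in A$, satisfies $\alpha(v)>0>\beta(v)$. Perturbing the $r_i$ to rational numbers and clearing denominators, we may take them to be integers. Then $a=a_1^{r_1}\cdots a_k^{r_k}$ violates the hypothesis.
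\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Fix a bi-ordering of $G=\pi_1(X)$, and let $H$ be the image of $\pi_1(Y)$ in $G$. It is finitely generated because $Y$ is compact. It is non-trivial because $G\not\cong\Z$, while by van Kampen's theorem the infinite group $G$ is generated by $H$ and one more element. Take $f\colon H\to\R$ from Lemma~\ref{lemma:holder}. The composition $\pi_1(Y)\to H\to\R$ is a non-zero class in $H^1(Y;\R)$, which we write as a row vector $w\neq 0$.

Join the two copies of the base point of $\Sigma$ to the base point of $Y$ by paths in $Y$. Each $a\in\pi_1(\Sigma)$ then has two push-offs $a^{\pm}\in H$, and
\[
f(a^+)=wS_+[a],\qquad f(a^-)=wS_-[a],
\]
where $[a]\in\Z^{2g}$ is the homology class of $a$. These two homomorphisms on $\pi_1(\Sigma)$ are non-zero, since $S_+$ and $S_-$ are invertible.

The loops $a^+$ and $a^-$ are freely homotopic in $X$, hence conjugate in $G$. So we never have $a^+>1>a^-$, and therefore never $f(a^+)>0>f(a^-)$. Lemma~\ref{lemma:sign} gives $\lambda>0$ with $wS_-=\lambda wS_+$. Thus $w(\lambda S_+-S_-)=0$, and $\Delta_{\K}(\lambda)=0$ by (\ref{eqn:det}).
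\end{proof}

Ito also gives a version of the theorem for HNN extensions, and the same two lemmas prove it. Let $G$ be a finitely generated group, $\phi\colon G\to\Z$ a surjection, and $s\in G$ an element with $\phi(s)=1$. The rule $t[x]=[s^{-1}xs]$ makes $H_1(\Ker\phi;\Q)$ a finitely generated $\Lambda$-module. Its order $\Delta^{\phi}_G(t)$ annihilates it. As we no longer have a square presentation matrix, we replace (\ref{eqn:det}) by the triangular representations of Burde and de Rham \cite{bu,dr}.

\begin{theorem}[Ito \cite{ito}]
\label{theorem:hnn}
Suppose that $\iota^{\pm}\colon A\to H$ are homomorphisms from an arbitrary group to a finitely generated group, both inducing surjections $H_1(A;\Q)\to H_1(H;\Q)$. Put
\[
G=\langle H,s\mid s^{-1}\iota^+(a)s=\iota^-(a)\ \ (a\in A)\rangle,
\]
and define $\phi\colon G\to\Z$ by $\phi(s)=1$ and $\phi(H)=0$. If $G$ is bi-orderable and not infinite cyclic, then $\Delta^{\phi}_G(\lambda)=0$ for some real number $\lambda>0$.
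\end{theorem}

\begin{proof}
Fix a bi-ordering of $G$. The image of $H$ in $G$ is non-trivial, so we may apply Lemma~\ref{lemma:holder} to it and pull back the result to a non-zero homomorphism $f\colon H\to\R$. Both $f\circ\iota^+$ and $f\circ\iota^-$ are non-zero, by the assumption on homology. Since $\iota^+(a)$ and $\iota^-(a)$ are conjugate in $G$, Lemma~\ref{lemma:sign} gives $f\circ\iota^-=\lambda\, f\circ\iota^+$ with $\lambda>0$. This identity says precisely that
\[
h\mapsto\begin{pmatrix}1&f(h)\\0&1\end{pmatrix}\quad(h\in H),\qquad
s\mapsto\begin{pmatrix}1&0\\0&\lambda\end{pmatrix}
\]
respects the relations of $G$. The resulting representation is unipotent on $\Ker\phi$. There its upper right entry is a non-zero homomorphism $F\colon\Ker\phi\to\R$ with $F(s^{-1}xs)=\lambda F(x)$. Regard $F$ as a $\Q$-linear map on $H_1(\Ker\phi;\Q)$, and choose $v$ with $F(v)\neq 0$. Then
\[
\Delta^{\phi}_G(\lambda)\,F(v)=F\bigl(\Delta^{\phi}_G(t)\,v\bigr)=0,
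\]
so $\Delta^{\phi}_G(\lambda)=0$.
\end{proof}

\begin{thebibliography}{CGW}

\bibitem[BMR]{mr} R. Botto Mura and A. Rhemtulla,
{\em Orderable groups,}
Lecture Notes in Pure and Applied Mathematics \textbf{27}, Marcel Dekker, 1977.

\bibitem[Bur]{bu} G. Burde,
{\em Darstellungen von Knotengruppen,}
Math. Ann. \textbf{173} (1967), 24--33.

\bibitem[CGW]{cgw} I. M. Chiswell, A. M. W. Glass and J. S. Wilson,
{\em Residual nilpotence and ordering in one-relator groups and knot groups,}
Math. Proc. Camb. Phil. Soc. \textbf{158} (2015), 275--288.

\bibitem[CR]{cr} A. Clay and D. Rolfsen,
{\em Ordered groups, eigenvalues, knots, surgery and L-spaces,}
Math. Proc. Camb. Phil. Soc. \textbf{152} (2012), 115--129.

\bibitem[Cro]{cro} R. Crowell,
{\em Genus of alternating link types,}
Ann. of Math. (2) \textbf{69} (1959), 258--275.

\bibitem[dR]{dr} G. de Rham,
{\em Introduction aux polyn\^omes d'un n\oe ud,}
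Enseign. Math. (2) \textbf{13} (1967), 187--194.

\bibitem[DNR]{dnr} B. Deroin, A. Navas and C. Rivas,
{\em Groups, orders, and dynamics,}
arXiv:1408.5805.

\bibitem[Dub]{dub} A. Dubickas,
{\em On roots of polynomials with positive coefficients,}
Manuscripta Math. \textbf{123} (2007), 353--356.

\bibitem[GS]{gs} H. Goda and T. Sakasai,
{\em Homology cylinders and sutured manifolds for homologically fibered knots,}
Tokyo J. Math. \textbf{36} (2013), 85--111.

\bibitem[H\"ol]{ho} O. H\"older,
{\em Die Axiome der Quantit\"at und die Lehre vom Mass,}
Ber. Verh. S\"achs. Ges. Wiss. Leipzig, Math.-Phys. Cl. \textbf{53} (1901), 1--64.

\bibitem[Ito]{ito} T. Ito,
{\em Alexander polynomial obstruction of bi-orderability for rationally homologically fibered knot groups,}
New York J. Math. \textbf{23} (2017), 497--503; arXiv:1609.03673.

\bibitem[Lic]{li} W. B. R. Lickorish,
{\em An introduction to knot theory,}
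Graduate Texts in Mathematics \textbf{175}, Springer, 1997.

\bibitem[Mur]{mu} K. Murasugi,
{\em On the genus of the alternating knot II,}
J. Math. Soc. Japan \textbf{10} (1958), 235--248.

\end{thebibliography}
\end{document}
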